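\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\cS{{\mathcal S}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\bb{{\boldsymbol b}}
\def\be{{\boldsymbol e}}
\def\bg{{\boldsymbol g}}
\def\bp{{\boldsymbol p}}
\def\bq{{\boldsymbol q}}
\def\bs{{\boldsymbol s}}
\def\bt{{\boldsymbol t}}
\def\bu{{\boldsymbol u}}
\def\bv{{\boldsymbol v}}
\def\bw{{\boldsymbol w}}
\def\by{{\boldsymbol y}}
\def\bz{{\boldsymbol z}}
\def\0{{\boldsymbol 0}}
\def\bbeta{{\boldsymbol\beta}}
\def\nsupp{{\rm nsupp}}
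\def\ini{{\rm in}}
\def\NS{{\rm NS}}

\title[Splitting the $\Gamma$-series]
{Logarithmic $A$-hypergeometric series by splitting the $\Gamma$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saito extended the method of Frobenius to regular $A$-hypergeometric
systems by perturbing a fake exponent along the kernel of $A$.
His theorems rest on an estimate for the error that the toric operators
leave on the perturbed series.

We give a short proof of these theorems.
The perturbed series is one part of a two-sided $\Gamma$-series, and the
other part has the opposite error. The error therefore lies in the
intersection of two monomial ideals, which gives the estimate
without computing a single error term.
\end{abstract}

\maketitle

\section{Introduction}

Frobenius found the logarithmic solutions of an ordinary differential
equation at a regular singular point by letting the exponent of a series
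vary and differentiating with respect to it.
The perturbed series is no longer a solution, and the number of
derivatives one may take is governed by the order to which the error
vanishes. This paper concerns that order for $A$-hypergeometric systems.

Fix an integer $d\times n$ matrix $A=(a_{ij})$ of rank $d<n$ whose columns
lie on an affine hyperplane missing the origin, and a vector
$\bbeta\in\C^d$. Write $\N=\{0,1,2,\ldots\}$ and
$$
L:=\{\bu\in\Z^n \mid A\bu=\0\}.
$$
In the Weyl algebra
$D=\C\langle x_1,\ldots,x_n,\partial_1,\ldots,\partial_n\rangle$,
the toric ideal
$$
I_A:=\langle \partial^\bp-\partial^\bq \mid \bp,\bq\in\N^n,\ A\bp=A\bq\rangle
\subseteq\C[\partial]
$$
and the Euler operators $\sum_j a_{ij}x_j\partial_j-\beta_i$
$(1\le i\le d)$ generate a left ideal $H_A(\bbeta)$.
By a {\it solution} to the $A$-hypergeometric system
$M_A(\bbeta)=D/H_A(\bbeta)$ we mean a formal series killed by this ideal.

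Series solutions for generic $\bbeta$ are given by the $\Gamma$-series of
Gel'fand, Zelevinsky, and Kapranov \cite{GZK}.
Logarithmic solutions were obtained in \cite[\S 3.5]{SST} by moving
$\bbeta$. Saito \cite{Log} kept $\bbeta$ fixed, moved a fake exponent
along $L$, and summed over the terms whose negative supports belong to a
family $N$. His main results
\cite[Theorems 5.4, 6.2 and Remarks 5.6, 6.3]{Log} name derivatives of
this series that are solutions, in terms of the unions $I\cup J$ with
$I\in N$ and $J$ in the complementary family $N^c$.

The proof in \cite{Log} first finds the leading terms of perturbed
falling factorials and of their quotients
(Lemma 5.1, Corollaries 5.2, 5.3, and Lemma 6.1 there).
It then applies a toric binomial, cancels terms in pairs, and evaluates
each surviving term; the set $I\cup J$ is assembled at the end from
several differences of negative supports.
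Okuyama and Saito \cite[Theorem 2.7]{Log2} refined the result by the same
route, starting from \cite[Lemma 6.1]{Log}.
In \cite{Log3} they quote that theorem, and go on to determine all
logarithmic coefficients by a finite system of equations and a
perturbation in all $n$ directions.
Nakano \cite{Nakano} and Okuyama \cite{Okuyama} carry this theory further.

We prove Saito's theorems without looking at the surviving terms.
Perturb the exponent by independent variables $t_1,\ldots,t_n$, and let
$G$ and $G'$ be the suitably normalized sums over $N$ and $N^c$.
Then $G+G'$ is a multiple of a two-sided $\Gamma$-series, so
\begin{equation}\label{eq:idea}
PG=-PG' \qquad (P\in I_A).
\end{equation}
Each monomial in $\bt$ on the left is divisible by $\prod_{i\in I}t_i$ for
some $I\in N$, and each one on the right by $\prod_{j\in J}t_j$ for some
$J\in N^c$. So each is divisible by some $\prod_{i\in I\cup J}t_i$.
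Both theorems follow by substituting for $\bt$.

The ingredients have earlier sources.
That the two-sided $\Gamma$-series satisfies the toric equations is due to
\cite{GZK}. Its expansion in auxiliary variables, with the zeros of
$1/\Gamma$ placing unwanted terms in a monomial ideal, is familiar from
Hosono, Lian, and Yau \cite{HLY}, Stienstra \cite{Stienstra}, and Borisov
and Horja \cite{BH}.
Adolphson and Sperber \cite{AS} also treat the toric equations first and
the Euler equations afterwards.
The ideal of the products over $I\cup J$ appears in \cite{Log2}, and the
variables $\bt$, with monomial ideals recording negative supports, appear
in \cite{Log3}.
Our contribution is to recognize that ideal as an intersection, and to
replace the evaluation of the error by \eqref{eq:idea}.

Section 2 collects the definitions.
Section 3 contains the argument just outlined
(Proposition \ref{prop:key}).
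Saito's theorems for one and for several perturbing vectors are deduced in
Sections 4 and 5 (Theorems \ref{thm:1} and \ref{thm:2}), for every family
$N$ that he allows. One example from \cite{Log} accompanies the discussion.

\section{Fake exponents and negative supports}

This section sets up the terminology of \cite{SST} and \cite{Log}.
For a vector $\bz$ of length $n$, $\bp\in\N^n$, and
$I\subseteq\{1,\ldots,n\}$, put
$$
[\bz]_\bp:=\prod_{j=1}^n z_j(z_j-1)\cdots(z_j-p_j+1),
\qquad
z_I:=\prod_{i\in I}z_i .
$$
The positive and negative parts of $\bu\in\Z^n$ are denoted by
$\bu_+,\bu_-\in\N^n$, so that $\bu=\bu_+-\bu_-$.

Let $\bw\in\R^n$ be a generic weight. Take a Gr\"obner basis
$\{\partial^{\bg^{(i)}_+}-\partial^{\bg^{(i)}_-}\}_{i=1}^r$ of $I_A$ for
$\bw$, for instance the reduced one, with $\bw\cdot\bg^{(i)}>0$, and put
$C(\bw):=\sum_i\N\bg^{(i)}$.
We fix a {\it fake exponent} $\bv\in\C^n$; this means that $A\bv=\bbeta$
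and that $[\bv]_\bp=0$ whenever $\partial^\bp\in\ini_\bw(I_A)$.

A series
\begin{equation}\label{eq:series}
\sum_{\bu\in L}g_\bu(\log x)\,x^{\bv+\bu}
\qquad(\text{$g_\bu$ polynomials})
\end{equation}
is {\it in the direction of $\bw$} if the $\bu$ with $g_\bu\ne0$ lie in the
cone spanned by a basis of $\Q^n$ consisting of vectors of positive
$\bw$-weight. If such a series is a solution and $g_\0\neq0$, then $\bv$ is
an {\it exponent}. The {\it multiplicity} of $\bv$ is the dimension of the
space of polynomials $g$ such that $x^\bv g(\log x)$ is killed by
$\ini_{(-\bw,\bw)}(H_A(\bbeta))$.
This space contains the polynomial $g_\0$ of every solution
\eqref{eq:series} in the direction of $\bw$, as the terms of lowest weight
show (see \cite[\S\S 2.3, 2.5]{SST}).

For $\bu\in\Z^n$, the {\it negative support} of $\bv+\bu$ is
$$
I_\bu:=\nsupp(\bv+\bu)=\{j \mid v_j+u_j\in\Z_{<0}\}.
$$
Let $\NS_\bw(\bv)$ consist of those sets $I_\bu$ $(\bu\in L)$ for which
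every $\bu'\in L$ with $I_{\bu'}=I_\bu$ belongs to $C(\bw)$.
Part (1) of the next lemma is contained in \cite[Proposition 4.4]{Log}.

\begin{lemma}\label{lem:direction}
\begin{enumerate}
\item[\rm (1)] $I_\0\in\NS_\bw(\bv)$.
\item[\rm (2)] A series \eqref{eq:series} with $g_\bu=0$ for
$\bu\notin C(\bw)$ is in the direction of $\bw$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bu\in L$ and $I_\bu=I_\0$. A vanishing factor of $[\bv]_{\bu_-}$
would give an index in $I_\bu\setminus I_\0$. Thus $[\bv]_{\bu_-}\neq0$,
so $\partial^{\bu_-}\notin\ini_\bw(I_A)$, and $\partial^{\bu_-}$ is the
normal form of $\partial^{\bu_+}$. Each reduction step subtracts some
$\bg^{(i)}$ from the exponent, whence $\bu\in C(\bw)$.

(2) The open cone $\{\by \mid \by\cdot\bg^{(i)}>0\text{ for all }i\}$
contains $\bw$. It therefore contains a basis $\by_1,\ldots,\by_n$ of
$\Q^n$ in which $\bw$ has positive coordinates. The vectors of the dual
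basis have positive $\bw$-weight, and the coordinates
$\by_j\cdot\bg^{(i)}$ of $\bg^{(i)}$ in that basis are positive.
\end{proof}

From now on $N$ is any family with $I_\0\in N\subseteq\NS_\bw(\bv)$, the
main case being $N=\NS_\bw(\bv)$. Put
$N^c:=\{I_\bu\mid\bu\in L\}\setminus N$, which is nonempty because
$-\bg^{(1)}\notin C(\bw)$, and
$$
m:=\min_{I\in N}|I|,\qquad
M:=\min_{I\in N,\,J\in N^c}|I\cup J|,\qquad
K:=\bigcap_{I\in N}I .
$$

\begin{example}[cf. Examples 3.2 and 4.7 in \cite{Log}]\label{ex:1}
Take
$$
A=\begin{pmatrix}1&1&1&1\\0&1&3&4\end{pmatrix},\quad
\bbeta=\begin{pmatrix}-2\\-1\end{pmatrix},\quad
\bw=(2,0,0,1),
$$
and $\bv=(-1,-1,0,0)^T$. The vectors $(1,-2,2,-1)^T$ and $(0,1,-3,2)^T$
form a basis of $L$ and generate $C(\bw)$. For $N=\NS_\bw(\bv)$,
\begin{align*}
N&=\{\{2\},\{3\},\{2,3\},\{1,2\}\},\\
N^c&=\{\{1,3\},\{2,4\},\{1,4\},\{1,3,4\},\{1,2,4\}\}.
\end{align*}
Here $I_\0=\{1,2\}$, $m=1$, $M=2$, and $K=\emptyset$.
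\end{example}

\section{Splitting the $\Gamma$-series}

Here $\bv$ is perturbed by a vector $\bt=(t_1,\ldots,t_n)^T$ of
indeterminates. Let $R:=\C[[\bt]]$, and let $\cS$ be the $R$-module of all
formal sums
$$
\sum_{\bu\in\Z^n}f_\bu(\bt)\,x^{\bv+\bt+\bu}\qquad(f_\bu\in R),
$$
with no condition on the support. We call the $f_\bu$ the
{\it coefficients}. The algebra $D$ acts on $\cS$ termwise and
$R$-linearly, with $\partial_jx^\bz=z_jx^{\bz-\be_j}$.
For $P\in D$ and $Q\in\cS$, each coefficient of $PQ$ is a finite
$R$-linear combination of coefficients of $Q$.

For every $\bu\in\Z^n$, whether or not it lies in $L$, set
$$
a_\bu(\bt):=\frac{[\bv+\bt]_{\bu_-}}{[\bv+\bt+\bu]_{\bu_+}},
\qquad
E_\bu:=t_{I_\0}\,a_\bu(\bt)\,x^{\bv+\bt+\bu}.
$$

\begin{lemma}\label{lem:gamma}
We have $E_\bu\in t_{I_\bu}\cS$ and $\partial_jE_\bu=E_{\bu-\be_j}$.
\end{lemma}

\begin{proof}
The equation $\Gamma(z+1)=z\Gamma(z)$ gives
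$$
a_\bu(\bt)=\prod_{j=1}^n\frac{\Gamma(v_j+t_j+1)}{\Gamma(v_j+u_j+t_j+1)}
$$
and then $(v_j+u_j+t_j)a_\bu=a_{\bu-\be_j}$, which is the second claim.
For $z\in\C$, the expansion of $\Gamma(z+t_j+1)$ at $t_j=0$ is $t_j^{-1}$
times a unit of $R$ if $z\in\Z_{<0}$, and a unit otherwise.
So $a_\bu$ is $t_{I_\bu}/t_{I_\0}$ times a unit.
\end{proof}

We split the sum of the $E_\bu$ over $L$ into
$$
G:=\sum_{\bu\in L,\ I_\bu\in N}E_\bu
\qquad\text{and}\qquad
G':=\sum_{\bu\in L,\ I_\bu\in N^c}E_\bu .
$$
By Lemma \ref{lem:gamma}, the coefficients of $G$ and $G'$ lie,
respectively, in the ideals
$$
\fa:=\langle t_I\mid I\in N\rangle
\qquad\text{and}\qquad
\fb:=\langle t_J\mid J\in N^c\rangle
$$
of $R$.

\begin{proposition}\label{prop:key}
For each $P\in I_A$ there are $Q_{I,J}\in\cS$ such that
\begin{equation}\label{eq:key}
PG=\sum_{I\in N,\ J\in N^c}t_{I\cup J}\,Q_{I,J}.
\end{equation}
\end{proposition}

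\begin{proof}
For $\bp\in\N^n$, Lemma \ref{lem:gamma} shows that
$$
\partial^\bp(G+G')=\sum_{\bu\in L}E_{\bu-\bp}
=\sum_{\bu\in\Z^n,\ A\bu=-A\bp}E_\bu
$$
depends only on $A\bp$. Hence $PG=-PG'$, and the coefficients of this
series lie in both $\fa$ and $\fb$. Any monomial occurring in them is thus
divisible by some $t_I$ $(I\in N)$ and by some $t_J$ $(J\in N^c)$, and so
by the least common multiple $t_{I\cup J}$. Choose one such pair for each
monomial and collect terms.
\end{proof}

It remains to restrict $\bt$ to the span of $L$. Call a matrix
$B=(\bb^{(1)},\ldots,\bb^{(l)})$ with columns in $L$ {\it admissible} if
its $j$-th row is nonzero for every $j\in I_\0$; for $l=1$ we speak of an
admissible vector. This is the standing hypothesis of
\cite[\S\S 5, 6]{Log}. Let $\bs=(s_1,\ldots,s_l)^T$.
The denominator of $a_\bu$ is a product of factors $v_j+k+t_j$ with
integers $k\geq1$, and $v_j+k=0$ forces $j\in I_\0$.
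So for admissible $B$ we can form Saito's series
$$
F_B(x,\bs):=\sum_{\bu\in L,\ I_\bu\in N}a_\bu(B\bs)\,x^{\bv+B\bs+\bu},
$$
and we have
\begin{equation}\label{eq:GF}
G(x,B\bs)=(B\bs)_{I_\0}\,F_B(x,\bs).
\end{equation}
The Euler operators kill every term of $F_B$, since
$A(\bv+B\bs+\bu)=\bbeta$. Only $I_A$ needs attention below.

Derivatives at $\bs=\0$ are taken after expanding
$x^{B\bs}=\exp(\sum_k s_k\log x^{\bb^{(k)}})$.
For $Q\in\cS$, this makes $Q(x,B\bs)$ a power series in $\bs$, each of
whose Taylor coefficients has the form
$\sum_{\bu\in\Z^n}g_\bu(\log x)x^{\bv+\bu}$ with polynomials $g_\bu$.
Taking a Taylor coefficient commutes with the action of $D$.
The constant term $Q(x,\0)$ does not depend on $B$.

\begin{example}[Example \ref{ex:1}, continued]\label{ex:2}
The two ideals are $\fa=\langle t_2,t_3\rangle$ and
$\fb=\langle t_1t_3,\,t_2t_4,\,t_1t_4\rangle$. For $P\in I_A$, all
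coefficients of $PG$ therefore belong to
$\fa\cap\fb=\langle t_1t_3,\,t_2t_4\rangle$.
\end{example}

\section{Method 1: one vector}

The substitution $\bt=s\bb$ in \eqref{eq:key} yields the first theorem.

\begin{theorem}[{\cite[Theorem 5.4, Remark 5.6]{Log}}]\label{thm:1}
Let $\bb\in L$ be admissible. Then $\Phi_\bb:=s^{|I_\0|-m}F_\bb(x,s)$ is a
power series in $s$, and the following hold.
\begin{enumerate}
\item[\rm (1)]
For $0\le j<M-m$, the series $(\partial_s^j\Phi_\bb)_{|s=0}$ solves
$M_A(\bbeta)$. When $M>|I_\0|$, the vector $\bv$ is an exponent, and its
multiplicity is not less than
$$
\binom{n-d+M-|I_\0|-1}{M-|I_\0|-1}.
$$
\item[\rm (2)]
Let $\bb^{(1)},\ldots,\bb^{(k)}$ $(k\geq1)$ be admissible vectors with
\begin{equation}\label{eq:cond1}
\sum_{i=1}^k
\frac{b^{(i)}_{I\setminus I_\0}\,b^{(i)}_{J\setminus I}}
{b^{(i)}_{I_\0\setminus I}}=0
\end{equation}
whenever $I\in N$, $J\in N^c$, and $|I\cup J|=M$. Then
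$(\partial_s^{M-m}\sum_i\Phi_{\bb^{(i)}})_{|s=0}$ solves $M_A(\bbeta)$.
If moreover $M\geq|I_\0|$, then $\bv$ is an exponent.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:GF}, $\Phi_\bb=s^{-m}G(x,s\bb)/b_{I_\0}$. This is a power
series, since the generators of $\fa$ have degree at least $m$.
For $P\in I_A$, Proposition \ref{prop:key} gives
$$
P\Phi_\bb\equiv s^{M-m}\sum_{|I\cup J|=M}
\frac{b_{I\cup J}}{b_{I_\0}}\,Q_{I,J}(x,\0)
\pmod{s^{M-m+1}}.
$$
So $P$ kills the Taylor coefficients of $\Phi_\bb$ of order less than
$M-m$. Cancelling $b_{I\cap I_\0}$ turns $b_{I\cup J}/b_{I_\0}$ into the
fraction in \eqref{eq:cond1}, and $Q_{I,J}(x,\0)$ is independent of $\bb$.
Under \eqref{eq:cond1}, then, $P$ also kills the coefficient of $s^{M-m}$
in $\sum_i\Phi_{\bb^{(i)}}$. Thus all the series named are solutions.

They are in the direction of $\bw$ by Lemma \ref{lem:direction} (2),
because $N\subseteq\NS_\bw(\bv)$. The term $\bu=\0$ of $\Phi_\bb$ is
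$s^{|I_\0|-m}x^{\bv+s\bb}$. Hence, for $j=|I_\0|-m+e$ with $e\geq0$, the
term $\bu=\0$ of $(\partial_s^j\Phi_\bb)_{|s=0}$ is
\begin{equation}\label{eq:start}
\frac{j!}{e!}\,(\log x^\bb)^e\,x^\bv .
\end{equation}
Let $M>|I_\0|$. Then \eqref{eq:start} starts a solution for every
$e<M-|I_\0|$ and every admissible vector. As one admissible vector exists,
they form the complement in $L$ of finitely many hyperplanes of
$L\otimes\C$, and are Zariski dense in $L\otimes\C$. Their $e$-th powers
therefore span $\mathrm{Sym}^e(L\otimes\C)$. The dimensions of these spaces
for $0\le e<M-|I_\0|$ add up to the binomial coefficient in (1).

For the last claim of (2), only the case $M=|I_\0|$ is left. There, by
\eqref{eq:start} with $e=0$, the solution in (2) starts with
$k\,(M-m)!\,x^\bv\neq0$.
\end{proof}

\begin{example}[Example \ref{ex:2}, continued]\label{ex:3}
Dividing the generators $t_1t_3$ and $t_2t_4$ by $t_{I_\0}=t_1t_2$, we
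read off condition \eqref{eq:cond1}:
$$
\sum_i b^{(i)}_3/b^{(i)}_2=\sum_i b^{(i)}_4/b^{(i)}_1=0 .
$$
It holds for Saito's choice $\bb^{(1)}=(1,-2,2,-1)^T$,
$\bb^{(2)}=(1,-1,-1,1)^T$, which produces a solution starting with
$2x^\bv$.
\end{example}

\section{Method 2: several vectors}

For the second theorem we divide \eqref{eq:key} by $t_K$ and substitute
$\bt=B\bs$. For $\bp\in\N^l$, write $|\bp|=p_1+\cdots+p_l$ and
$\partial_\bs^\bp=\partial_{s_1}^{p_1}\cdots\partial_{s_l}^{p_l}$.

\begin{theorem}[{\cite[Theorem 6.2, Remark 6.3]{Log}}]\label{thm:2}
Let $B=(\bb^{(1)},\ldots,\bb^{(l)})$ be admissible. Then
$\widetilde F:=(B\bs)_{I_\0\setminus K}F_B(x,\bs)$ is a power series in
$\bs$, and $(\partial_\bs^\bp\widetilde F)_{|\bs=\0}$ solves $M_A(\bbeta)$
in each of the following cases.
\begin{enumerate}
\item[\rm (1)] $|\bp|<M-|K|$.
\item[\rm (2)] $|\bp|=M-|K|$, and
\begin{equation}\label{eq:cond2}
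\sum_{\substack{L_1\sqcup\cdots\sqcup L_l=(I\cup J)\setminus K\\
|L_1|=p_1,\ldots,|L_l|=p_l}}
\ \prod_{j=1}^l b^{(j)}_{L_j}=0
\end{equation}
whenever $I\in N$, $J\in N^c$, and $|I\cup J|=M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $t_K$ divides every generator of $\fa$, we have $G/t_K\in\cS$.
By \eqref{eq:GF}, its value at $\bt=B\bs$ is $\widetilde F$, which is
therefore a power series. For $P\in I_A$, Proposition \ref{prop:key} gives
\begin{equation}\label{eq:error2}
P\widetilde F=\sum_{I\in N,\ J\in N^c}
(B\bs)_{(I\cup J)\setminus K}\,Q_{I,J}(x,B\bs).
\end{equation}
The polynomial $(B\bs)_{(I\cup J)\setminus K}$ is homogeneous of degree
$|I\cup J|-|K|\geq M-|K|$, which settles (1).
The part of \eqref{eq:error2} of degree $M-|K|$ is
$$
\sum_{|I\cup J|=M}(B\bs)_{(I\cup J)\setminus K}\,Q_{I,J}(x,\0),
$$
and the left side of \eqref{eq:cond2} is the coefficient of $\bs^\bp$ in
$(B\bs)_{(I\cup J)\setminus K}$. This settles (2).
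\end{proof}

\begin{remark}\label{rmk:refinement}
Formula \eqref{eq:error2} also shows that
$(q(\partial_\bs)\widetilde F)_{|\bs=\0}$ is a solution for every
polynomial $q$ such that $f\mapsto(q(\partial_\bs)f)_{|\bs=\0}$ vanishes
on the ideal generated by the $(B\bs)_{(I\cup J)\setminus K}$.
For admissible $B$, this is the refinement due to Okuyama and Saito
\cite[Theorem 2.7]{Log2}.
\end{remark}

\begin{example}[Example \ref{ex:3}, continued]
For $B=(\bb^{(1)},\bb^{(2)})$, the generators of $\fa\cap\fb$ become
$$
(B\bs)_{\{1,3\}}=2s_1^2+s_1s_2-s_2^2,\qquad
(B\bs)_{\{2,4\}}=2s_1^2-s_1s_2-s_2^2 .
$$
The first derivatives of $\widetilde F$ at $\bs=\0$ are solutions by
Theorem \ref{thm:2} (1). The operator
$\partial_{s_1}^2+2\partial_{s_2}^2$ kills both quadrics, so
Remark \ref{rmk:refinement} supplies a further solution, starting with
$-8x^\bv$.

This example shows why the ideals are intersected before $\bt$ is
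restricted. The images of $\fa$ and $\fb$ in $\C[[s_1,s_2]]$ are
$\langle s_1,s_2\rangle$ and $\langle s_1,s_2\rangle^2$.
Their intersection contains every quadric, so the last solution would have
been missed.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS}
A. Adolphson and S. Sperber,
{\it On logarithmic solutions of $A$-hypergeometric systems},
arXiv:1402.5173.

\bibitem{BH}
L. A. Borisov and R. P. Horja,
{\it Mellin--Barnes integrals as Fourier--Mukai transforms},
Adv. Math. {\bf 207} (2006), 876--927.

\bibitem{GZK}
I. M. Gel'fand, A. V. Zelevinsky, and M. M. Kapranov,
{\it Hypergeometric functions and toral manifolds},
Funct. Anal. Appl. {\bf 23} (1989), 94--106.

\bibitem{HLY}
S. Hosono, B. H. Lian, and S.-T. Yau,
{\it GKZ-generalized hypergeometric systems in mirror symmetry of
Calabi--Yau hypersurfaces},
Comm. Math. Phys. {\bf 182} (1996), 535--577.

\bibitem{Nakano}
R. Nakano,
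{\it The obstruction to intrinsic perturbation for $A$-hypergeometric
series}, arXiv:2608.18006.

\bibitem{Okuyama}
G. Okuyama,
{\it Finite directional coefficient modules over Euler fibers of
$A$-hypergeometric systems}, arXiv:2609.02449.

\bibitem{Log2}
G. Okuyama and M. Saito,
{\it Logarithmic $A$-hypergeometric series II},
Beitr. Algebra Geom. {\bf 64} (2023), 1057--1086; arXiv:2203.13057.

\bibitem{Log3}
G. Okuyama and M. Saito,
{\it Logarithmic $A$-hypergeometric series III}, arXiv:2504.02501.

\bibitem{Log}
M. Saito,
{\it Logarithmic $A$-hypergeometric series},
Internat. J. Math. {\bf 31} (2020), 2050110; arXiv:1912.00593.

\bibitem{SST}
M. Saito, B. Sturmfels, and N. Takayama,
{\it Gr\"obner Deformations of Hypergeometric Differential Equations},
Algorithms and Computation in Mathematics {\bf 6}, Springer, 2000.

\bibitem{Stienstra}
J. Stienstra,
{\it Resonant hypergeometric systems and mirror symmetry},
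in: Integrable Systems and Algebraic Geometry (Kobe/Kyoto, 1997),
World Scientific, 1998, 412--452; arXiv:alg-geom/9711002.

\end{thebibliography}

\end{document}
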